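# Short reductions of Young tableau bijections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pak and Vallejo showed that each of eight classical maps on Young tableaux can be computed with at most 36 calls to any other. We lower this constant to 2, and to 1 unless the map being computed is the reversal. The result also covers the inverse RSK map, the inverse Littlewood–Robinson map and the octahedral map, whose equivalence with the others they conjectured. The Schützenberger involution on skew shapes has the same time exponent as these maps, but no bounded reduction to them of this kind.

## Introduction

The standard algorithms on Young tableaux can be expressed through one another. Pak and Vallejo [PV] made this quantitative by counting how often one map must be called to compute another, when all remaining steps take linear time. Their main theorem bounds this number by 36 for eight maps, including the RSK correspondence, jeu de taquin and tableau switching. They noted that the bound falls to 12 if their two fundamental symmetry maps coincide, which Danilov and Koshevoy then proved [DK1]. Azenhas, Conflitti and Mamede [ACM1, ACM2] added the conjugation symmetries of Littlewood–Richardson coefficients to the list. We know of no bound better than 12.

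These constants arise by multiplying costs along chains of reductions. Here we compare every map directly with the map that sends a matrix to its insertion tableau. Independent calls to this map can be merged, so the task is to remove the dependence of one call on the result of another. For tableau switching we do this with a formula in terms of nonintersecting paths. The outcome is that a single call suffices for every map except the reversal, for which we use two. The same method proves Conjecture 2 of [PV], on inverse maps, and the linear equivalence asserted in their Conjecture 3.

Pak and Vallejo also asked whether the Schützenberger involution on skew shapes belongs to their list. We show that it can amplify a change in its input exponentially, which no map on the list can do. This excludes a bounded reduction by linear maps such as those used in [PV] and here. In terms of running time, however, it is no harder than the others.

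Section 1 fixes definitions and Section 2 states the results. Section 3 collects known properties of the maps, and Section 4 gives the reductions. Section 5 contains the attributions and the longer proofs. We close with further bijections and remarks. As in [PV], propositions are known results.

**Notation.** We write $[n]=\{1,\dots,n\}$ and $\Sigma_r(\lambda)=\lambda_1+\dots+\lambda_r$. For a matrix $V$, the sum of its entries is $|V|$ and its transpose is $V^T$. Reversing the order of its rows or columns gives $V^\updownarrow$ or $V^\leftrightarrow$, respectively.

## 1. Basic definitions

### 1.1. Young diagrams and Young tableaux

A *tableau* $A$ with $k$ rows and alphabet $[n]$ is a chain of partitions $A^0\subset\dots\subset A^n$, each with $k$ nonnegative parts, such that
$$A^{j+1}_i\ge A^j_i\ge A^{j+1}_{i+1}.$$
The squares of $A^j/A^{j-1}$ contain the letter $j$. The tableau is *normal* if its inner shape $A^0$ is empty. Its *recording matrix* $c(A)$ has entries $c_{ij}=A^j_i-A^{j-1}_i$.

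The *row word* lists the rows from bottom to top. A tableau is *Littlewood–Richardson* (LR) if the weight of every suffix of its row word is a partition. The canonical tableau $\mathrm{Can}(\lambda)$ has shape $\lambda$ and only the letter $i$ in row $i$.

If the outer shape of $B$ is the inner shape of $A$, then $B\star A$ is the concatenation of the two chains. The rotation of $A$ in a $k\times m$ rectangle is given by $(A^\bullet)^j_i=m-A^{n-j}_{k+1-i}$.

### 1.2. Main bijections

We use the names and symbols of [PV].

**1)** The *RSK map* $\varphi(V)=(P(V),Q(V))$ acts on nonnegative integer matrices. Here $P(V)$ is the insertion tableau of the word $1^{v_{11}}2^{v_{12}}\cdots1^{v_{21}}2^{v_{22}}\cdots$.

**2)** The *jeu de taquin map* $\psi$ sends a tableau to its rectification.

**3)** *Tableau switching* is written $\zeta(B,A)=(A',B')$. The inner tableau is $B$ before switching and $A'$ after it.

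**4)** The *Schützenberger involution* is $\xi$, and $\xi^{\mathrm N}$ is its restriction to normal tableaux. Proposition 1 may serve as the definition of $\zeta$ and $\xi$.

For the next three maps, let $(A',C)=\zeta(\mathrm{Can}(A^0),A)$, so that $A'=\psi(A)$.

**5)** The *first fundamental symmetry* is $\rho_1(A)=C$, for LR tableaux $A$.

**6)** The *Littlewood–Robinson map* is $\phi(A)=(A',\rho_1(C))$.

**7)** The *reversal* $\chi(A)$ is the second component of $\zeta(\xi(A'),C)$.

**8)** The *second fundamental symmetry* $\rho_2$ is the composition of $\xi^{\mathrm N}$ with two linear maps. We need only Proposition 5 about it.

**9)** The *octahedral map* acts on pairs of LR tableaux for which $A\star B$ is defined. It is $\varsigma(A,B)=(B',\rho_1(C))$, where now $(B',C)=\zeta(\rho_1(A),B)$.

### 1.3. Computational preliminaries

A tableau is stored as the array $(A^j_i)$. An input has *size* $k$ if its tableaux have at most $k$ rows and letters, and its matrices at most $k$ rows and columns. We pad with empty rows and unused letters when convenient. If all entries are at most $m$, we charge $O(\log km)$ bits per entry, so that sums of entries can be stored.

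A *simple map* is a $\mathbb Z$-linear map, one for each $k$, computed by a fixed sequence of $O(k^2)$ additions and subtractions, in which all intermediate linear forms have coefficients bounded by $k^{O(1)}$. Simple maps have linear cost. Their Lipschitz constants in the maximum norm are $k^{O(1)}$.

## 2. Reductions of bijections and main results

### 2.1. Linear reductions

A *circuit with $s$ calls to $\beta$* alternates $s+1$ auxiliary maps with $s$ steps of the form $(x,y)\mapsto(x,\beta(y))$. We write $\alpha\hookrightarrow_s\beta$ if such a circuit computes $\alpha$, with simple auxiliary maps and calls of size $O(k)$. This is a $\beta$-based ps-circuit of cost $s$ in the sense of [PV]. Costs multiply when reductions are composed.

### 2.2. Main results

**Theorem 1.** *Let $\alpha$ and $\beta$ be any two of the eleven maps*
$$\varphi,\quad \psi,\quad \phi,\quad \zeta,\quad \xi^{\mathrm N},\quad \chi,\quad \rho_1,\quad \rho_2,\quad \varphi^{-1},\quad \phi^{-1},\quad \varsigma .$$
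*If $\alpha\ne\chi$, then $\alpha\hookrightarrow_1\beta$. Moreover, $\chi\hookrightarrow_2\beta$.*

The list cannot be extended to $\xi$, even with a larger constant.

**Theorem 2.** *For every $n\ge2$ there are two tableaux with $2n$ rows and alphabet $[n]$ whose arrays differ by at most $1$ in each entry, while their images under $\xi$ differ by $2^{n-1}$ in some entry.*

*Consequently, a circuit computing $\xi$ in size $k$ by calls to maps of Theorem 1 makes $\Omega(k/\log k)$ calls, provided that the sizes of the calls and the Lipschitz constants of the auxiliary maps are bounded by a fixed polynomial in $k$.*

The auxiliary maps in Theorem 2 need not be linear or efficiently computable. The obstruction disappears if small calls are charged less than large ones.

**Theorem 3.** *Let $\theta>2$. If $\xi$ or one of the maps in Theorem 1 can be computed in time $O(k^\theta\log km)$, then all twelve maps can.*

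## 3. Properties of bijections

### 3.1. Bender–Knuth transformations

Let $\kappa\subset\nu\subset\lambda$ be consecutive partitions in a tableau with $k$ rows. The *Bender–Knuth transformation* replaces $\nu$ by $\nu'$, where
$$\nu'_r=\min\{\lambda_r,\kappa_{r-1}\}+\max\{\lambda_{r+1},\kappa_r\}-\nu_r. \tag{1}$$
Terms with index $0$ or $k+1$ are omitted. A *growth diagram* is an array of partitions in which (1) holds for
$$\kappa=\Lambda(a+1,b),\quad \nu=\Lambda(a,b),\quad \lambda=\Lambda(a,b+1),\quad \nu'=\Lambda(a+1,b+1).$$

**Proposition 1.** *The maps $\zeta$ and $\xi$ are involutions, and are computed as follows.*

*(i) Let $B$ and $A$ have alphabets $[n]$ and $[n']$. In the rectangular diagram with $\Lambda(a,0)=B^{n-a}$ and $\Lambda(0,b)=A^b$, we have $A'^{\,b}=\Lambda(n,b)$ and $B'^{\,n-a}=\Lambda(a,n')$. The tableau $\Lambda(a,\cdot)$ is obtained by sliding $A$ into the squares of $B$ with letters greater than $n-a$.*

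*(ii) In the triangular diagram on $0\le a\le b\le n$ with $\Lambda(0,b)=A^b$ and $\Lambda(a,a)=A^0$, we have $\xi(A)^j=\Lambda(n-j,n)$.*

Cutting the rectangle in two shows that a tableau can be switched past $A_1\star A_2$ one factor at a time. Cutting the triangle into two triangles and a rectangle gives
$$\xi(B\star A)=\xi(A')\star B',\qquad\text{where }(A',B')=\zeta(\xi(B),A). \tag{2}$$
Rule (1) is also preserved when $\Lambda_r(a,b)$ is replaced by $m-\Lambda_{k+1-r}(b,a)$. Hence, for rotations in a common rectangle,
$$\zeta(B,A)=(A',B')\quad\Longrightarrow\quad\zeta(A^\bullet,B^\bullet)=(B'^\bullet,A'^\bullet). \tag{3}$$

### 3.2. Greene's theorem

Let $G_r(V)$ be the sum of the first $r$ parts of the shape of $P(V)$. A *chain* is a set of matrix positions that is totally ordered by the product order. Lattice paths move down and to the right.

**Proposition 2.** *We have $Q(V)=P(V^T)$. The partition $P(V)^j$ is the RSK shape of the first $j$ columns of $V$, and $Q(V)^i$ is that of the first $i$ rows.*

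*The number $G_r(V)$ is the largest weight of a union of $r$ chains. If $V$ is $p\times q$ and $r\le p\le q$, it is also the largest weight of $r$ vertex-disjoint lattice paths from $(1,1),\dots,(r,1)$ to $(p-r+1,q),\dots,(p,q)$.*

### 3.3. Jeu de taquin and recording matrices

**Proposition 3.** *The tableau $\psi(A)$ is the unique normal tableau whose row word is Knuth equivalent to that of $A$. For $V=c(A)$,*
$$\psi(A)=P(V^\updownarrow),\qquad \xi(\psi(A))=P(V^\leftrightarrow)=\psi(A^\bullet).$$

In particular, $Q(V^\leftrightarrow)^i$ and $Q(V^\updownarrow)^i$ are the shapes of the rectified top and bottom $i$ rows of $A$, respectively.

**Proposition 4.** *Let $V=c(A)$. Then $\phi(A)=(\psi(A),L)$, where $L^0=A^0$ and $c(L)=c(Q(V^\leftrightarrow))^T$.*

**Proposition 5.** *We have $\rho_2\hookrightarrow_1\xi^{\mathrm N}\hookrightarrow_1\rho_2$.*

## 4. Collection of linear reductions

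### 4.1. Outline of the proof of Theorem 1

All reductions pass through the map $P:V\mapsto P(V)$.

**Main Lemma.** *Every map $\beta\ne\chi$ in Theorem 1 satisfies $\beta\hookrightarrow_1P\hookrightarrow_1\beta$. In addition, $\chi\hookrightarrow_2P\hookrightarrow_1\chi$.*

Sections 4.2–4.6 give the reductions to $P$, and Section 4.7 gives the reductions from $P$. Lemmas 1–3 are proved in Section 5.2.

### 4.2. Merging independent calls

**Merging Lemma.** *The map $(V,W)\mapsto(P(V),P(W))$ can be computed with one call to $P$.*

*Proof.* Let $V$ and $W$ be $k\times k$, and let $U$ be the block diagonal matrix with these blocks. Every position of the first block precedes every position of the second, so the largest weights of unions of $r$ chains add. Thus $P(U)^j=P(V)^j$ and $P(U)^{k+j}=P(V)^k+P(W)^j$ for $j\in[k]$. ∎

### 4.3. Reductions of $\varphi,\psi,\phi,\xi^{\mathrm N},\rho_2,\varsigma$ to $P$

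For the first five maps, one call suffices by Propositions 2–5 and the Merging Lemma.

For $\varsigma$, let $A$ have weight $\mu$, and let $(B',C)=\zeta(\rho_1(A),B)$. Switching $\mathrm{Can}(A^0)$ past $A$ and then past $B$ gives $(\mathrm{Can}(\mu)\star B',C)$. Therefore
$$\phi(A\star B)=(\mathrm{Can}(\mu)\star B',L),\qquad\text{where }(B',L)=\varsigma(A,B). \tag{4}$$
This proves $\varsigma\hookrightarrow_1\phi$.

### 4.4. Reductions $\varphi^{-1}\hookrightarrow_1\xi^{\mathrm N}$ and $\phi^{-1}\hookrightarrow_1\zeta$

For a $k\times k$ matrix $V$, put $N=|V|$ and $\delta=(kN,\dots,2N,N)$. Let $S(V)$ be the tableau with inner shape $\delta$ and recording matrix $V$. It is a tableau because no two of its rows share a column. Put $T(V)=\mathrm{Can}(\delta)\star S(V)$.

For a normal tableau $R$ with $N$ squares and alphabet $[k]$, define an array $D=D(R)$ by
$$\Sigma_r(D^t)=N\sum_{j=0}^{r-1}\max\{t-j,0\}+\Sigma_r\bigl(R^{\min\{k,\,k-t+r\}}\bigr),\qquad 0\le t\le k,\ r\in[k]. \tag{5}$$
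The maxima and minima involve only indices, so $S$, $T$ and $D$ are simple maps.

**Lemma 1.** *Let $R=Q(V^\leftrightarrow)$. Then*
$$\xi(T(V))=P(V^\leftrightarrow)\star D(R),\qquad \zeta\bigl(P(V^\updownarrow),D(R)\bigr)=\bigl(\xi(\mathrm{Can}(\delta)),S(V)\bigr).$$

Since $\xi$ is an involution, the first identity gives a circuit for $\varphi^{-1}$.

- Input normal tableaux $Y,R$ of the same shape.
- Compute $T(V)=\xi^{\mathrm N}(Y\star D(R))$ and read off $V$.
- Output $V^\leftrightarrow$.

By Propositions 3 and 4, the second identity gives a circuit for $\phi^{-1}$.

- Input a normal tableau $Y$ and an LR tableau $L$ whose weight is the shape of $Y$.
- Let $R$ be the normal tableau with $c(R)=c(L)^T$.
- Compute $\zeta(Y,D(R))$, and let $V$ be the recording matrix of its second component.
- Output the tableau with inner shape $L^0$ and recording matrix $V$.

### 4.5. Reduction $\zeta\hookrightarrow_1P$

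A *grid network* is a subgraph of the directed grid $[K]\times[K']$, where $K\le K'=O(k)$, with integer weights on its edges. The subgraph depends only on $k$. Let $\Phi(b,p)$ be the largest weight of $b$ vertex-disjoint paths in the network from $(1,1),\dots,(b,1)$ to $(p-b+1,K'),\dots,(p,K')$, whenever such paths exist.

**Lemma 2.** *Given the weights and a bound $m$ on their absolute values, all numbers $\Phi(b,p)$ can be computed by simple maps and one call to $P$.*

Let $\zeta(B,A)=(A',B')$, where $B$ and $A$ have $k$ rows and alphabet $[k]$. Put
$$g_r(a)=B^{k-a-1}_r-B^{k-a}_{r+1},\qquad 0\le a<k,\quad 1\le r<k.$$
In the grid $[3k]\times[5k]$, with vertices $(p,x)$, mark the vertices
$$q(a,r)=(k+a+r,\ 3k+1-r),\qquad 0\le a\le k,\quad -k<r\le k.$$
Thus $q(a,r)$ lies on the antidiagonal $p+x=4k+1+a$. The network $\Gamma(B,A)$ has four kinds of edges:

1. all horizontal edges, except those between the antidiagonals $p+x=4k+1$ and $p+x=5k+1$;
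2. the vertical edges $(p,k+1-j)\to(p+1,k+1-j)$, for $j\in[k]$ and $p\ge j$;
3. all vertical edges $q(a,r)\to q(a+1,r)$;
4. the horizontal edges $q(a,r+1)\to q(a+1,r)$, for $1\le r<k$.

For $i,j\in[k]$, each edge entering $(k+i,k+1-j)$ has weight $c_{ij}(A)$. An edge of the fourth kind has weight $-g_r(a)$. All other weights are zero.

**Lemma 3.** *In $\Gamma(B,A)$ we have $\Phi(b,2k+r)=\Sigma_r(A'^{\,b})-\Sigma_r(B^0)$ for all $b,r\in[k]$.*

This gives a circuit for $\zeta$.

- Input $B,A$, and set $m=A^k_1$.
- Build $\Gamma(B,A)$ and $\Gamma(A^\bullet,B^\bullet)$, rotating in the $k\times m$ rectangle.
- Compute $\Phi$ for both networks with one call to $P$, by Lemma 2 and the Merging Lemma.
- Read off $A'$ and $B'^\bullet$ by Lemma 3 and (3), and output $(A',B')$.

Since $\rho_1\hookrightarrow_1\zeta$ by definition, this also gives $\rho_1\hookrightarrow_1P$.

### 4.6. Reduction $\chi\hookrightarrow_2P$

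In the notation of Section 1.2, the involution property gives $\zeta(\mathrm{Can}(A^0),\chi(A))=(\xi(A'),C)$. Hence $\phi(A)=(A',L)$ implies $\phi(\chi(A))=(\xi(A'),L)$.

By Propositions 3 and 4, the pair $(\xi(A'),L)$ is a simple function of $A^0$ and $\varphi(c(A)^\leftrightarrow)$. So $\chi$ takes one call to $\varphi$ and one to $\phi^{-1}$. Each of these costs one call to $P$.

### 4.7. Reductions of $P$ to the other maps

*The maps $\varphi,\psi,\phi,\zeta$.* The case of $\varphi$ is immediate. We have $P(V)=\psi(S(V^\updownarrow))$, and $\psi(A)$ is the first component of both $\phi(A)$ and $\zeta(\mathrm{Can}(A^0),A)$.

*The maps $\xi^{\mathrm N},\chi,\rho_2$.* By Lemma 1, $P(V)$ is the restriction of $\xi^{\mathrm N}(T(V^\leftrightarrow))$ to $[k]$. The reversal equals $\xi^{\mathrm N}$ on normal tableaux, and Proposition 5 covers $\rho_2$.

*The inverse maps.* It suffices to compute $\xi(A)$ for a normal tableau $A$ of shape $\lambda$. The top $i$ rows of $\xi(A)$ are already rectified, so Proposition 3 gives
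$$\varphi^{-1}(A,\mathrm{Can}(\lambda))=c(\xi(A))^\leftrightarrow.$$
Next, the top $i$ rows of $\xi(A)^\bullet$ are a rotated normal tableau, and they rectify to shape $(\lambda_{k-i+1},\dots,\lambda_k)$. By Proposition 4, $\phi(\xi(A)^\bullet)=(A,L)$, where $L$ is a simple function of $\lambda$. Thus one call to $\phi^{-1}$ gives $\xi(A)^\bullet$.

*The map $\rho_1$.* Let $E$ have $2k$ rows and inner shape $(M,\dots,M,\delta_1,\dots,\delta_k)$, where $M=(k+1)N$. Fill its top $k$ rows with a translate of $\mathrm{Can}(\delta)$ and its bottom $k$ rows with $S(V)$. It is an LR tableau, because consecutive parts of $\delta$ differ by $|V|$.

For $i\le k$, sliding $E$ into the last $i$ rows of its inner shape rectifies its bottom $i$ rows and leaves the others fixed. By Proposition 1(i), the last $i$ parts of $\rho_1(E)^{2k-i}$ therefore form $Q(V^\updownarrow)^i$. Taking $V^\updownarrow=W^T$, we read off $P(W)$ for an arbitrary matrix $W$.

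*The map $\varsigma$.* Keep $E$. Let $F$ be the LR tableau with outer shape $E^0$ that has $N$ copies of $i$ in row $i$ for $i\in[k]$, and no other entries. The top $k$ rows of $F\star E$ are a translate of a normal tableau $Y$, whose first $N$ columns all equal $(1,\dots,k)$.

The tableau $\psi(S(V))$ has at most $N$ columns. Adding $k$ to its letters and placing it below $Y$ therefore gives a normal tableau. Its row word is Knuth equivalent to that of $F\star E$, so it equals $\psi(F\star E)$. By (4), the last $k$ rows of the first component of $\varsigma(F,E)$ are $\psi(S(V))=P(V^\updownarrow)$.

This completes the proof of the Main Lemma. ∎

## 5. Proof of results

### 5.1. Brief overview of the literature

Proposition 1 comes from [BSS, §2] and [KB]; it restates Propositions 1 and 2 of [PV] using growth diagrams. Identity (2) is their relation $(\circledast)$. Proposition 2 consists of standard properties of RSK [F] and Greene's theorem [G]; for the version with fixed endpoints see [NY]. Proposition 3 is in [F, Chapter 2 and Appendix A.1]. Proposition 5 is [PV, §§4.10–4.11], where the auxiliary maps use only differences, partial sums and rearrangements of entries, and so are simple.

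Proposition 4 is a consequence of dual equivalence [H]. The tableaux $A$ and $L$ arise from normal tableaux of the same shape by the same outward slides. Their row words therefore have the same recording tableau, and corresponding suffixes have the same RSK shape. For a suffix of the row word of $L$, this shape is its weight. Applying this to the top $i$ rows, for each $i$, gives the proposition.

The link between tableau algorithms and the octahedron recurrence is known; see [HK, DK1]. For jeu de taquin it appears as the ultradiscrete KP equation in work of Katayama–Kakei and Iwao; see [I]. Speyer [S] solved the recurrence by perfect matchings. Our proof of Lemma 3 follows the method of minors and nonintersecting paths in [NY, DK2], including the encoding of rectangular sums by a unique family of paths. Danilov and Koshevoy [DK1] also observed that their version of RSK is inverted by running the recurrence backwards. Padding by canonical tableaux is an idea from [PV]. What we add is the realization of these computations within a single call of size $O(k)$.

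Lipschitz constants of RSK, for permutations, were studied by Bhatnagar and Linial [BL].

### 5.2. Proof of lemmas

#### 5.2.1. Proof of Lemma 1

By Proposition 3, $\xi(T(V))=P(U)$ for $U=[\,V^\leftrightarrow\mid J\,]$. Here $J$ has entry $jN$ at position $(k+1-j,j)$ for $j\in[k]$, and zeros elsewhere. Call these $k$ positions *heavy*. A chain contains at most one of them.

Let $U_t$ consist of the first $k+t$ columns of $U$. We must show that $G_r(U_t)$ is the right side of (5).

Suppose $r\ge t$. Then $G_r(U_t)\le G_r(V^\leftrightarrow)+N(1+\dots+t)$. To attain this bound, take optimal paths in $V^\leftrightarrow$ ending in its last $r$ rows and extend them horizontally.

Suppose $r<t$, and put $i=k-t+r$. The last $r$ heavy positions of $U_t$ lie in rows $i-r+1,\dots,i$. Optimal paths in the first $i$ rows of $V^\leftrightarrow$, extended horizontally, attain the value in (5).

For the upper bound, consider a union of $r$ chains. If it contains these $r$ positions, then each chain contains one, and its part in $V^\leftrightarrow$ lies in the first $i$ rows. Otherwise it collects at least $N$ less from $J$, and at most $|V|=N$ from $V^\leftrightarrow$. In neither case does it exceed (5). This proves the first identity.

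Now apply (2) to $T(V)$. Since $\xi(\mathrm{Can}(\delta))$ is normal, switching past it rectifies $S(V)$. Comparison with the first identity gives
$$\zeta\bigl(\xi(\mathrm{Can}(\delta)),S(V)\bigr)=\bigl(P(V^\updownarrow),D(R)\bigr).$$
The second identity follows because $\zeta$ is an involution. ∎

#### 5.2.2. Proof of Lemma 2

Give every missing edge of the grid the weight $-M$, where $M=2KK'm$. A family of disjoint paths inside the network has weight at least $-KK'm$. A family using a missing edge has weight at most $-KK'm$. So the numbers $\Phi(b,p)$ do not change.

We next move the weights $w$ from edges to vertices. Define $f$ to be zero at the top vertex of each antidiagonal, and extend it along the antidiagonal by requiring
$$f(u)+w(u\to v)=f(u')+w(u'\to v)$$
whenever $u$ and $u'$ are the two predecessors of $v$. Put $W(1,1)=0$ and
$$W(v)=f(u)+w(u\to v)-f(v),$$
where $u$ is any predecessor of $v$. Then $|f|\le2KM$, and $|W(v)|\le M'$ for $M'=(4K+1)M$.

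By telescoping, the edge weight of a path from $u$ to $v$ is the sum of $W$ over its vertices, plus $f(v)-f(u)-W(u)$. Let $W^+$ be the nonnegative matrix obtained by adding $M'$ to every entry of $W$. Every family in the definition of $\Phi(b,p)$ has $b(K'+p-b)$ vertices. Proposition 2 therefore gives
$$\Phi(b,p)=\Sigma_b\bigl(Q(W^+)^p\bigr)-b(K'+p-b)M'+\sum_{i=p-b+1}^{p}f(i,K')-\sum_{i=1}^{b}\bigl(f(i,1)+W(i,1)\bigr).$$
The matrix $W^+$ and all correction terms are linear in $(w,m)$. Using partial sums, they take $O(k^2)$ additions and subtractions in total. Finally, $Q(W^+)=P((W^+)^T)$. ∎

#### 5.2.3. Proof of Lemma 3

We show that the two sides satisfy the same recurrence and boundary conditions.

*The recurrence for switching.* Let $\Lambda$ be the diagram of Proposition 1(i), and put
$$X_r(a,b)=\Sigma_r(\Lambda(a,b))-\Sigma_r(\Lambda(a,0)).$$
Sum (1) over the first $r$ rows, pairing the maximum in each row with the minimum in the next. This gives
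$$\Sigma_r(\nu')+\Sigma_r(\nu)=\max\{\Sigma_r(\lambda)+\Sigma_r(\kappa),\ \Sigma_{r+1}(\lambda)+\Sigma_{r-1}(\kappa)\}.$$
Since $g_r(a)=\Lambda_r(a+1,0)-\Lambda_{r+1}(a,0)$, we obtain
$$
\begin{aligned}
X_r(a+1,b+1)+X_r(a,b)=\max\{&X_r(a,b+1)+X_r(a+1,b),\\
&X_{r+1}(a,b+1)+X_{r-1}(a+1,b)-g_r(a)\}.
\end{aligned}\tag{6}
$$
The second term is omitted for $r=k$. The array $X$ is determined by (6) and
$$X_0(a,b)=X_r(a,0)=0,\qquad X_r(0,b)=\sum_{i\le r,\ j\le b}c_{ij}(A). \tag{7}$$

*The recurrence for paths.* Let $v_j(a,s)$ be the sum of $z^{\text{weight}}$ over paths from $(j,1)$ to $q(a,s)$, and put $v_j(a,k+1)=0$. By construction,
$$v_j(a+1,s)=v_j(a,s)+\gamma_s\,v_j(a,s+1), \tag{8}$$
where $\gamma_s=z^{-g_s(a)}$ for $1\le s<k$, and $\gamma_s=0$ otherwise. For $0\le a,b,r\le k$, let
$$\tau_r(a,b)=\det\bigl[v_j(a,s)\bigr]_{r-b<s\le r,\ 1\le j\le b}.$$
By planarity and the Lindström–Gessel–Viennot lemma, $\tau_r(a,b)$ is the generating function of vertex-disjoint path families with these endpoints. In particular, its coefficients are nonnegative. We claim that
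$$\tau_r(a+1,b+1)\,\tau_r(a,b)=\tau_r(a,b+1)\,\tau_r(a+1,b)+\gamma_r\,\tau_{r+1}(a,b+1)\,\tau_{r-1}(a+1,b) \tag{9}$$
for $r\in[k]$ and $0\le a,b<k$, the last term being absent for $r=k$.

Form a square matrix with rows indexed by $s=r-b,\dots,r+1$ and columns $v_1(a,\cdot),\dots,v_{b+1}(a,\cdot),y$. Here $y_{r+1}=1$ and $y_s=-\gamma_sy_{s+1}$. In any block of consecutive rows, add $\gamma_s$ times row $s+1$ to row $s$, working from the top. In all rows but the last, this clears the column $y$ and, by (8), replaces $v_j(a,s)$ by $v_j(a+1,s)$. We obtain the following minors.

| Deleted rows | Deleted columns | Minor |
|---|---|---|
| none | none | $\tau_r(a+1,b+1)$ |
| first and last | $v_{b+1}$ and $y$ | $\tau_r(a,b)$ |
| first | $v_{b+1}$ | $\tau_r(a+1,b)$ |
| last | $y$ | $\tau_r(a,b+1)$ |
| first | $y$ | $\tau_{r+1}(a,b+1)$, if $r<k$ |
| last | $v_{b+1}$ | $-\gamma_r\,\tau_{r-1}(a+1,b)$ |

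Thus (9) is the Desnanot–Jacobi identity for this matrix.

*Boundary values.* Clearly $\tau_r(a,0)=1$. We claim that exactly one family contributes to $\tau_r(0,b)$.

Path $j$ has no vertical edge available before column $k+1-j$, and it must reach row $p_j=k+r-b+j$ by column $k$. Path $1$ therefore descends column $k$ to row $p_1$. Inductively, path $j-1$ occupies column $k+2-j$ from row $j-1$ to row $p_j-1$. So path $j$ must descend column $k+1-j$ to row $p_j$ and then run horizontally.

Among the vertices $(k+i,k+1-j)$ with $i,j\in[k]$, this family visits exactly those with $i\le r$ and $j\le b$. Hence $\tau_r(0,b)=z^{X_r(0,b)}$. Since $\gamma_s=0$ for $s\le0$, we also have $\tau_0(a,b)=\tau_0(0,b)=1$.

There is no cancellation in (9). By induction, all $\tau_r(a,b)$ are nonzero, and their degrees in $z$ satisfy (6) and (7). Thus $\deg\tau_r(a,b)=X_r(a,b)$. Beyond the vertices $q(k,s)$ all paths are horizontal, so
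$$\Phi(b,2k+r)=X_r(k,b)=\Sigma_r(A'^{\,b})-\Sigma_r(B^0).\qquad∎$$

### 5.3. Proof of theorems

#### 5.3.1. Proof of Theorem 1

Compose the reduction of $\alpha$ to $P$ with the reduction of $P$ to $\beta$, both given by the Main Lemma. ∎

#### 5.3.2. Proof of Theorem 2

We construct an array that is fixed by (1) away from its first and last rows, and a perturbation that doubles from one row of the growth diagram to the next. Put $k=2n$, $N=2^n$, $C=(2k+2)N$, and
$$H_r(u)=C(2k+1+u-2r)+Nr(2r+3-2u).$$
Direct substitution gives
$$H_r(u+1)-H_r(u)=C-2Nr,\qquad H_r(u)-H_{r+1}(u+1)=C-N(2r+3-2u), \tag{10}$$
$$H_{r+1}(u+1)-H_r(u-1)=N(3-2u), \tag{11}$$
$$H_r(u+1)+H_r(u-1)=H_{r+1}(u+1)+H_{r-1}(u-1)=2H_r(u). \tag{12}$$

For $\varepsilon\in\{0,1\}$, $r\in[k]$ and $u\in[n]$, define
$$(A_\varepsilon)^0_r=H_r(0),\qquad (A_\varepsilon)^u_r=H_r(u)+\varepsilon(-1)^r.$$
For $u\ge0$ and row indices in $[k]$, both differences in (10) are at least $N\ge4$. Also $H_k(0)>0$. Thus $A_0$ and $A_1$ are tableaux, and their entries differ by at most $1$.

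Let $\Lambda$ be the triangular diagram of $A_\varepsilon$. We claim that
$$\Lambda_r(a,b)=H_r(b-a)+\varepsilon(-1)^r(-2)^a\qquad\text{for }0\le a<b\le n,\quad b<r\le k-a. \tag{13}$$
This holds for $a=0$. We use induction on $a+b$.

Consider an entry $\nu'_r=\Lambda_r(a+1,b+1)$ in the stated range. Put $u=b-a\ge1$ and $e=\varepsilon(-1)^r(-2)^a$. We have $1<r<k$, so no term of (1) is omitted. Each of its five inputs is covered by (13), except that $\kappa=H(0)$ when $u=1$.

By (11), both $\lambda_{r+1}-\kappa_r$ and $\lambda_r-\kappa_{r-1}$ differ from $N(3-2u)$ by at most $3\cdot2^a$. This is less than $N$, since $a\le n-2$. So both differences are negative for $u\ge2$ and positive for $u=1$.

If $u\ge2$, then (1) and (12) give
$$\nu'_r=\lambda_r+\kappa_r-\nu_r=H_r(u)+e-2e-e=H_r(u)-2e.$$
If $u=1$, they give
$$\nu'_r=\kappa_{r-1}+\lambda_{r+1}-\nu_r=H_r(1)+0-e-e=H_r(1)-2e.$$
This proves (13). In particular,
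$$\xi(A_\varepsilon)^1_{n+1}=\Lambda_{n+1}(n-1,n)=H_{n+1}(1)+\varepsilon\,2^{n-1},$$
which is the first assertion.

By Proposition 2, $P$ has Lipschitz constant at most $2k^2$ on $k\times k$ matrices. By the Main Lemma, every map in Theorem 1 has Lipschitz constant polynomial in the size of its input. A circuit as in the theorem with $s$ calls therefore has Lipschitz constant $k^{O(s+1)}$. This must be at least $2^{\lfloor k/2\rfloor-1}$, so $s=\Omega(k/\log k)$. ∎

#### 5.3.3. Proof of Theorem 3

The circuits of Theorem 1 increase the size by a constant factor and the entries by a factor $k^{O(1)}$. The time bound therefore passes among the eleven maps. It also passes from $\xi$ to $\xi^{\mathrm N}$. It remains to pass it from $\zeta$ to $\xi$.

By padding, assume that $k$ is a power of two. Apply (2) recursively, halving the alphabet each time. For each $s=1,2,4,\dots,k/2$, this requires $k/(2s)$ switchings of tableaux with $k$ rows and alphabet $[s]$.

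Consider the rectangular diagram of one such switching. Induction on (1) shows that deleting all rows outside an interval $I$ leaves $\Lambda_r(a,b)$ unchanged, provided that $[r-b,r+a]\cap[k]\subset I$. Thus $s$ consecutive output rows can be found by switching at most $3s$ consecutive input rows.

For each $s$ we therefore make $O((k/s)^2)$ calls of size at most $3s$, with entries at most $m$. Since $\theta>2$, the total time is
$$O\Bigl(\sum_s(k/s)^2s^\theta\log km\Bigr)=O(k^\theta\log km).\qquad∎$$

## 6. Further bijections

### 6.1. Burge correspondence

The Burge correspondence is $V\mapsto(P(V^\updownarrow),Q(V^\leftrightarrow))$; see [PV, §6.4]. By Propositions 3 and 4, it differs from $\phi$ by simple changes of coordinates, using $S(V)$ to turn a matrix into a tableau. It and its inverse can therefore be added to Theorem 1 with constant 1.

### 6.2. Third fundamental symmetry map

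The map $\rho_3$ of [PV, §6.1] equals $\rho_1$ by work of Azenhas [A], so Theorem 1 covers it as well.

## 7. Final remarks

**1.** The constant 1 is optimal for circuits with simple auxiliary maps, because $P$ is not linear. We do not know whether $\chi\hookrightarrow_1P$.

**2.** Theorem 2 answers the question in [PV, §6.7] negatively for auxiliary maps with polynomial Lipschitz constants. This includes all auxiliary maps used in [PV, §4]. It does not cover arbitrary linear-time maps. Excluding those would in particular prove that $\xi$ has no linear-time algorithm.

**3.** We do not improve the exponent 3 in the time bound of [PV, Theorem 2]. By Theorem 3, an improvement for one of the twelve maps would apply to all of them.

## References

[A] O. Azenhas, A variation on the tableau switching and a Pak–Vallejo's conjecture, *DMTCS Proc.* AJ (2008), 529–542.

[ACM1] O. Azenhas, A. Conflitti and R. Mamede, Linear time equivalence of Littlewood–Richardson coefficient symmetry maps, *DMTCS Proc.* AK (2009), 127–144.

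[ACM2] O. Azenhas, A. Conflitti and R. Mamede, A uniform action of the dihedral group $\mathbb Z_2\times D_3$ on Littlewood–Richardson coefficients, arXiv:2501.01947.

[BSS] G. Benkart, F. Sottile and J. Stroomer, Tableau switching: algorithms and applications, *J. Combin. Theory Ser. A* 76 (1996), 11–43.

[BL] N. Bhatnagar and N. Linial, On the Lipschitz constant of the RSK correspondence, arXiv:1012.1819.

[DK1] V. I. Danilov and G. A. Koshevoy, Arrays and the octahedron recurrence, arXiv:math/0504299.

[DK2] V. I. Danilov and G. A. Koshevoy, The octahedron recurrence and RSK-correspondence, arXiv:math/0703414.

[F] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.

[G] C. Greene, An extension of Schensted's theorem, *Adv. Math.* 14 (1974), 254–265.

[H] M. D. Haiman, Dual equivalence with applications, including a conjecture of Proctor, *Discrete Math.* 99 (1992), 79–113.

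[HK] A. Henriques and J. Kamnitzer, The octahedron recurrence and $\mathfrak{gl}_n$ crystals, *Adv. Math.* 206 (2006), 211–249.

[I] S. Iwao, Jeu de taquin, uniqueness of rectification, and ultradiscrete KP, arXiv:1803.01208.

[KB] A. N. Kirillov and A. D. Berenstein, Groups generated by involutions, Gelfand–Tsetlin patterns, and combinatorics of Young tableaux, *St. Petersburg Math. J.* 7 (1996), 77–127.

[NY] M. Noumi and Y. Yamada, Tropical Robinson–Schensted–Knuth correspondence and birational Weyl group actions, *Adv. Stud. Pure Math.* 40 (2004), 371–442.

[PV] I. Pak and E. Vallejo, Reductions of Young tableau bijections, arXiv:math/0408171. Section numbers refer to the 2004 version.

[S] D. E. Speyer, Perfect matchings and the octahedron recurrence, arXiv:math/0402452.
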